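\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}
\title{New upper bounds for linear covering codes of codimension 3 and saturating sets in projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
The length function $\ell_q(3,2)$ is the minimum length of a $q$-ary linear code of codimension 3 and covering radius 2. Equivalently, it is the minimum size of a saturating set in $\PG(2,q)$. For arbitrary $q$, and in particular for primes, the best known upper bounds have order $\sqrt{q\ln q}$, the order given by a random set. We prove that this order is not optimal:
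\begin{align*}
&\ell_q(3,2)=O\Big(\sqrt{q\ln q/\ln\ln\ln\ln q}\,\Big)\quad\text{for all large prime powers }q;\\
&\ell_q(3,2)=O\Big(\sqrt{q\ln q/\ln\ln\ln q}\,\Big)\quad\text{for }q\text{ prime, and in fixed characteristic}.
\end{align*}
Thus $\ell_q(3,2)=o(\sqrt{q\ln q})$ with no arithmetic condition on $q$. The sets lie on two lines. They are assembled from many pigeonhole coverings that share their points. Over prime fields, the analysis uses the spectral gap of Hecke operators.

\section{Introduction, notations, and background}
\subsection{Covering codes, covering density, the length function}
Let $\F_q$ be the field with $q=p^m$ elements, $p$ prime, and let $\F_q^*=\F_q\setminus\{0\}$. We write $\#S$ for the size of a set $S$. Constants implied by $O(\cdot)$ are absolute.

An $[n,n-r]_qR$ code is a linear code of length $n$, codimension $r$, and covering radius $R$. This means that every vector of $\F_q^r$ is a linear combination of at most $R$ columns of a parity check matrix, with $R$ minimal. Its \emph{covering density} is
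\[
\mu=q^{-r}\sum_{i=0}^R\binom ni(q-1)^i\ge1.
\]
The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which such a code exists; see \cite{CHLL}.

One wants to know how close $\mu$ can be to 1, either for fixed $q$ and growing $r$, or for fixed $r$ and growing $q$. For $q=2$, Davydov, Marcugini, and Pambianco \cite{DMP} lowered the asymptotic densities for $R=2,3,4$; see also \cite{DMPW}. It has since been shown that the lower limit of the density of binary linear codes equals 1 for $R=2$ \cite{KK}, and then for every fixed $R$; see \cite{Liu} for a proof and the history.

For growing $q$, even the order of magnitude of the length function is in general unknown. Bounded density, that is, length of order $q^{(r-R)/R}$, is the goal pursued in \cite{DGMP}. The first nontrivial case is $r=3$, $R=2$, which we consider here.

\subsection{Saturating sets in projective planes}
A point set in $\PG(2,q)$ is \emph{saturating} if every point outside it lies on a line through two of its points. Reading the columns of a parity check matrix as points, we see that $\ell_q(3,2)$ is the smallest size of such a set. Counting lines gives $\ell_q(3,2)>\sqrt{2q}$.

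The known sets of size $O(\sqrt q)$ use a subfield of order $\sqrt q$ \cite{Ughi,Dav95}. For arbitrary $q$, Kov\'acs \cite{Kov} obtained the bound $O(\sqrt{q\ln q})$ by a probabilistic argument. Later work \cite{BST,Nagy,BDGMP} improved the constant but not the order.

\subsection{The short content of this paper}
Section \ref{sec:main} states the new bounds and compares them with the known ones. Section \ref{sec:con} describes the construction. Section \ref{sec:small} treats small characteristic. Section \ref{sec:known} collects the known results needed for prime fields, which are treated in Section \ref{sec:prime}. Section \ref{sec:all} completes the proofs for arbitrary $q$.

\section{The main results}\label{sec:main}
To our knowledge, the reference bounds in the literature are
\begin{align*}
&\ell_q(3,2)\le3\sqrt q-1,\quad q\text{ a square \cite{Dav95}};\\
&\ell_q(3,2)\le(\sqrt3+o(1))\sqrt{q\ln q},\quad q\text{ arbitrary \cite{Nagy,BDGMP}}.
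\end{align*}
We improve the order of the second bound.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following properties.
\begin{description}
\item[(i)] For every sufficiently large prime power $q$,
\[
\ell_q(3,2)\le C\sqrt{\frac{q\ln q}{\ln\ln\ln\ln q}}.
\]
\item[(ii)] If $q$ is a sufficiently large prime, or a sufficiently large power of a fixed prime, then
\[
\ell_q(3,2)\le C\sqrt{\frac{q\ln q}{\ln\ln\ln q}}.
\]
\end{description}
In particular, as $q\to\infty$ through all prime powers, $\PG(2,q)$ has saturating sets of size $o(\sqrt{q\ln q})$, and there are $[n,n-3]_q2$ codes of covering density $o(\ln q)$.
\end{theorem}

The proof also gives an additive statement.

\begin{theorem}\label{th:add}
There is a set $S\subseteq\F_q$, whose size satisfies the bounds of Theorem \emph{\ref{th:main}}, such that $S+\lambda S=\F_q$ for every $\lambda\in\F_q^*$.
\end{theorem}

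We outline the method. A random set with about $Tq$ secants misses a proportion $e^{-\Theta(T)}$ of the plane, which forces $T$ to be of order $\ln q$. We construct sets with $O(Tq)$ secants that miss only a proportion $K^{-T/2}$, with $K$ arbitrarily large. There are three steps.
\begin{itemize}
\item The pigeonhole principle gives $O(q)$ lines that miss a proportion $O(1/K)$ of the plane. Making them secants takes about $\sqrt{Kq}$ points, which is too many.
\item We arrange for $T$ such families to share their points, so that $O(\sqrt{Tq})$ points serve all of them.
\item We prove that the $T$ families fail almost independently.
\end{itemize}

Several ingredients are classical. The first step is the argument of Dirichlet and Thue; in small characteristic it is the argument behind linear blocking sets \cite{Pol}. Shrinking an uncovered set by random shifts, as in Lemma \ref{lem:amp}, is familiar from the work of Rogers \cite{Rog}. Lemma \ref{lem:mix} is a simple case of multiple mixing on adelic quotients, cf.\ \cite{GTT}. Lemma \ref{lem:count} passes from an $L^2$ bound to Hecke points as in \cite{COU}. The new element is the sharing construction.

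\section{A construction of saturating sets on two lines}\label{sec:con}
\subsection{Reduction to an additive problem}
For nonempty $A,B\subseteq\F_q$, call $\lambda\in\F_q^*$ \emph{bad} if $A+\lambda B\ne\F_q$. Let $\beta(A,B)$ be the proportion of bad elements in $\F_q^*$. Clearly, $\beta(A,B)=\beta(B,A)$.

\begin{lemma}\label{lem:lines}
If $\beta(A,B)=0$, then $\ell_q(3,2)\le\#A+\#B+1$.
\end{lemma}
\begin{proof}
Take the columns $(1,0,0)$, $(a,1,0)$ for $a\in A$, and $(b,0,1)$ for $b\in B$. Consider a vector $(x,y,z)$. If $yz\ne0$, then $x=ya+zb$ for some $a\in A$, $b\in B$, so $(x,y,z)=y(a,1,0)+z(b,0,1)$. If $yz=0$, the vector is a combination of $(1,0,0)$ and one more column. Since $(0,1,1)$ is not a multiple of a column, the covering radius is exactly 2.
\end{proof}

\begin{lemma}\label{lem:amp}
If $\beta(A,B)\le e^{-W}$ with $W>0$, there are sets $A',B'$ with $\beta(A',B')=0$ and
\[
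\#A'+\#B'\le2\sqrt{\#A\,\#B\,\ln q/W}+\#A+\#B.
\]
\end{lemma}
\begin{proof}
Let $B'=\kappa_1B\cup\dots\cup\kappa_{J_2}B$ with independent uniform $\kappa_j\in\F_q^*$. If $\lambda$ is bad for $(A,B')$, then every $\lambda\kappa_j$ is bad for $(A,B)$. So some choice gives $\beta(A,B')\le e^{-WJ_2}$. By symmetry, a union $A'$ of $J_1$ dilates of $A$ gives $\beta(A',B')\le e^{-WJ_1J_2}$. Take
\[
J_1=\left\lceil\sqrt{\frac{\#B\,\ln q}{\#A\;W}}\,\right\rceil,\qquad
J_2=\left\lceil\sqrt{\frac{\#A\,\ln q}{\#B\;W}}\,\right\rceil.
\]
Then $\beta(A',B')\le1/q<1/(q-1)$, so there are no bad elements.
\end{proof}

\begin{definition}
Let $K\ge2$. A pair $(A,B)$ is a \emph{$K$-seed} if, for some integer $T\ge1$,
\begin{equation}\label{eq:seed}
\#A\,\#B\le2\cdot10^6\,Tq,\qquad\beta(A,B)\le K^{-T/2},\qquad\#A+\#B\le\sqrt{\frac{q\ln q}{\ln K}}.
\end{equation}
\end{definition}

Lemma \ref{lem:amp} with $W=\frac12T\ln K$ gives the following.

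\begin{lemma}\label{lem:seed}
If $\F_q$ has a $K$-seed, there are sets $A',B'$ with $\beta(A',B')=0$ and $\#A'+\#B'=O(\sqrt{q\ln q/\ln K})$.
\end{lemma}

\subsection{Families of multipliers with many common products}
\begin{lemma}\label{lem:share}
Let a finite set $P$ be partitioned into classes $P_0,P_1,\dots$. There is a nonempty family $\Uc$ of subsets of $P$, of size $u$, with the following properties.
\begin{description}
\item[(i)] The set $\Tc$ of ordered pairs $(U,V)\in\Uc^2$ with $U\cap V=\emptyset$ has size $T\ge u^2/2$.
\item[(ii)] Let $\gamma:P\to\F_q^*$ be any map, and put $g_U=\prod_{c\in U}\gamma(c)$. For each $i$,
\[
\#\{\gamma(c)g_U\,|\,c\in P_i,\ U\in\Uc\}\le2^{2+i/2}\sqrt{\#P_i}\;u.
\]
\end{description}
\end{lemma}
\begin{proof}
Ignore empty classes. Put $k_i=\#P_i$, $\varepsilon_i=2^{-1-i/2}$, and $s_i=\lfloor\varepsilon_i\sqrt{k_i}\rfloor$. Let $\Uc$ consist of the sets with exactly $s_i$ elements in each $P_i$. For independent uniform $U,V\in\Uc$, the mean of $\#(U\cap V)$ is $\sum s_i^2/k_i\le\sum\varepsilon_i^2\le1/2$. This proves (i).

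If $c\in P_i\setminus U$, the product $\gamma(c)g_U$ depends only on $U\cup\{c\}$. There are $u(k_i-s_i)/(s_i+1)\le u\sqrt{k_i}/\varepsilon_i$ such sets. The pairs with $c\in P_i\cap U$ give at most $us_i\le u\sqrt{k_i}/\varepsilon_i$ further products. This proves (ii).
\end{proof}

Note that $u\le2^{\#P}$ and $T\le4^{\#P}$. Also, a pair $(U,V)\in\Tc$ is determined by the difference $1_V-1_U$ of the indicator functions.

\subsection{Basic Construction}
\begin{definition}
Let $A_0,B_0\subseteq\F_q$ contain 0, and let $\Gamma\subseteq\F_q^*$. We call $(A_0,B_0,\Gamma)$ a \emph{Dirichlet triple} if the following holds for all $x\in\F_q$ and $y,z\in\F_q^*$. Either $ya+zb=0$ for some $(a,b)\in A_0\times B_0$ other than $(0,0)$, or $ya+zb=\delta x$ for some $(a,b,\delta)\in A_0\times B_0\times\Gamma$.

We call $\lambda$ \emph{singular for $\theta\in\F_q^*$} if $\theta a+\lambda b=0$ for some $(a,b)\in A_0\times B_0$ other than $(0,0)$.
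\end{definition}

Given a Dirichlet triple and the data of Lemma \ref{lem:share}, put
\begin{equation}\label{eq:AB}
\Psi=\{\delta g_U\,|\,\delta\in\Gamma,\ U\in\Uc\},\qquad
A=\bigcup_{\psi\in\Psi}\psi^{-1}A_0,\qquad
B=\bigcup_{\psi\in\Psi}\psi^{-1}B_0.
\end{equation}

\begin{lemma}\label{lem:sing}
If $\lambda$ is bad for the pair \eqref{eq:AB}, then $\lambda$ is singular for $g_V/g_U$ for every $(U,V)\in\Tc$.
\end{lemma}
\begin{proof}
Suppose $\lambda$ is not singular for some $g_V/g_U$. Apply the definition with $y=1/g_U$ and $z=\lambda/g_V$. Every $x\in\F_q$ then has the form $a/(\delta g_U)+\lambda b/(\delta g_V)$, and so lies in $A+\lambda B$.
\end{proof}

\section{New results over fields of small characteristic}\label{sec:small}
\begin{theorem}\label{th:small}
There is an absolute constant $C_1$ such that $\F_q$ has a $K$-seed whenever $K\ge4$, $p\le K$, and $\ln q\ge\exp(C_1K^2)$.
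\end{theorem}
\begin{proof}
\textbf{(1) The multipliers.} Let $h\ge1$ be the least integer with $p^h\ge K$; then $p^h\le K^2$. Let $P=P_0$ contain one nonzero vector from each one-dimensional subspace of $\F_p^{h+1}$. We have $\#P\le2p^h$. Take $\Uc,\Tc,u,T$ from Lemma \ref{lem:share}. Then $u,T\le\exp(O(K^2))$.

Put $\gamma(c)=c\cdot\xi$ with $\xi\in\F_q^{h+1}$. As polynomials in $\xi$, the $\gamma(c)$ are pairwise non-proportional linear forms. By unique factorization, $g_Vg_{U'}-\kappa g_{V'}g_U$ is a nonzero polynomial for distinct $(U,V),(U',V')\in\Tc$ and $\kappa\in\F_p^*$. The product of all these polynomials and all $\gamma(c)$ has degree at most $(2pT^2+1)\#P<q$. Choose $\xi$ where it does not vanish. Then all $\gamma(c)$ are nonzero, and the $T$ elements $\theta=g_V/g_U$ are pairwise non-proportional over $\F_p$. Let $\Theta$ be the set of these elements.

\textbf{(2) The sizes.} Let $A_0,B_0$ be $\F_p$-subspaces of $\F_q$ of dimensions $n_1=\lfloor(m-h)/2\rfloor$ and $n_2=\lceil(m-h)/2\rceil$. Both dimensions are at most $m/2$. Put $\Gamma=\gamma(P)$.

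The $\F_p$-linear map $(a,b,c)\mapsto ya+zb-(c\cdot\xi)x$ sends the $(m+1)$-dimensional space $A_0\times B_0\times\F_p^{h+1}$ to $\F_q$, so its kernel is nonzero. A kernel vector with $c\ne0$ can be scaled so that $c\in P$. Hence $(A_0,B_0,\Gamma)$ is a Dirichlet triple.

By Lemma \ref{lem:share}(ii), $\#\Psi\le4u\sqrt{2p^h}$. The sets \eqref{eq:AB} therefore satisfy
\[
\#A\,\#B\le32u^2q\le64Tq,\qquad\#A+\#B\le12Ku\sqrt q.
\]
This gives the first and third conditions of \eqref{eq:seed} when $C_1$ is large.

\textbf{(3) The bad elements.} Choose $A_0,B_0$ independently and uniformly, and fix $\lambda\in\F_q^*$. If $\lambda$ is bad, Lemma \ref{lem:sing} gives a vector $a=(a_\theta)_{\theta\in\Theta}\in(\F_q^*)^T$ with $a_\theta\in A_0$ and $\theta a_\theta\in\lambda B_0$ for all $\theta$. We use the union bound over $a$.

Call a subspace of $\F_q^T$ \emph{rational} if it has a basis in $\F_p^T$. Let $D=\diag(\theta)_{\theta\in\Theta}$. Let $E$ and $E'$ be the smallest rational subspaces containing $a$ and $Da$, respectively. Their dimensions $e,e'$ are the $\F_p$-ranks of the sets of coordinates of $a$ and $Da$. A uniform $n$-dimensional $\F_p$-subspace of $\F_q$ contains a given $e$-dimensional one with probability at most $p^{(n-m)e}$. So the probability for a given $a$ is at most
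\[
p^{(n_1-m)e+(n_2-m)e'}\le q^{-(e+e')/2}.
\]
The vectors with $e=e'=T$ contribute at most $q^Tp^{(n_1+n_2-2m)T}=p^{-hT}\le K^{-T}$.

For every other $a$ we claim that $DE\ne E'$. Suppose that $DE=E'$. Then $e=e'<T$. Take a nonzero $y\in E^\perp$ of minimal support. Its support has at least two elements, since $y\cdot a=0$ and $a$ has no zero coordinate. Also, $D^{-1}y$ has minimal support in $E'^\perp=D^{-1}E^\perp$. In a rational subspace, a nonzero vector of minimal support is proportional to a vector of $\F_p^T$. Applying this to both $y$ and $D^{-1}y$, we find two elements of $\Theta$ with ratio in $\F_p^*$, a contradiction.

It follows that $\dim(DE\cap E')\le(e+e'-1)/2$. Since $Da\in DE\cap E'$, each pair $(E,E')$ contributes at most $q^{-1/2}$. There are at most $p^{2T^2}$ pairs. For large $C_1$, the mean of $\beta(A,B)$ is therefore at most
\[
K^{-T}+p^{2T^2}q^{-1/2}\le2K^{-T}\le K^{-T/2}.
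\]
Some choice of $A_0,B_0$ satisfies \eqref{eq:seed}.
\end{proof}

\section{The known results on lattices and Hecke operators}\label{sec:known}
Let $\Ad$ be the adele ring of $\Q$, let $\Zh=\prod_\ell\Z_\ell$, and let $G=\mathrm{PGL}_2$. The space $X=G(\Q)\backslash G(\Ad)$ carries a probability measure $\nu$ that is invariant under right translations; see \cite{Gel}. We have
\begin{equation}\label{eq:X}
X=G(\Z)\backslash\big(G(\R)\times G(\Zh)\big),
\end{equation}
with $\nu$ induced by Haar measure. The quotient $X/G(\Zh)$ is the space of lattices of covolume 1 in $\R^2$. All integrals and $L^2$ norms below refer to $\nu$, and invariance means right invariance.

For a place $w$ of $\Q$, let $\|\cdot\|_w$ be the maximum norm on row vectors in $\Q_w^2$. For $g=(g_w)\in\GL_2(\Ad)$ put
\[
s(g)=\min_{v\in\Q^2\setminus\{0\}}\ \prod_w\frac{\|vg_w\|_w^2}{|\det g_w|_w}.
\]
By the product formula, $s$ is a $G(\Zh)$-invariant function on $X$. It is the squared maximum norm of a shortest nonzero vector of the corresponding lattice. Siegel's mean value theorem says that the mean number of nonzero lattice points in a region equals its area. This gives the following bound.

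\begin{theorem}[Siegel \cite{Sie}]\label{th:Siegel}
For $\varepsilon>0$, we have $\nu\{s\le\varepsilon\}\le4\varepsilon$.
\end{theorem}

For a prime $\ell$, consider the following elements of $G(\Q_\ell)\subset G(\Ad)$:
\[
h_{\ell,t}=\begin{pmatrix}\ell&t\\0&1\end{pmatrix},\quad0\le t<\ell,\qquad
h_{\ell,\ell}=\begin{pmatrix}1&0\\0&\ell\end{pmatrix}.
\]
The normalized Hecke operator
\[
\Hc_\ell\varphi(g)=\frac1{\ell+1}\sum_{t=0}^{\ell}\varphi(gh_{\ell,t})
\]
maps $G(\Z_\ell)$-invariant functions to $G(\Z_\ell)$-invariant functions.

\begin{theorem}[Gelbart, Jacquet \cite{GJ}; see also \cite{COU}]\label{th:Hecke}
Let $\varphi\in L^2(X)$ be $G(\Z_\ell)$-invariant. Suppose that $\varphi$ is orthogonal to $\chi\circ\det$ for every character $\chi$ of $\Ad^*/\Q^*$ with $\chi^2=1$. Then $\|\Hc_\ell\varphi\|_2\le2\ell^{-1/4}\|\varphi\|_2$.
\end{theorem}

This is the bound $1/4$ towards the Ramanujan conjecture on the cuspidal spectrum, together with the temperedness of the continuous spectrum. It requires no invariance at the other places.

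Since $\Ad^*=\Q^*\,\R_{>0}\,\Zh^*$, every nontrivial such $\chi$ is nontrivial on $\Zh^*$. Hence, if $\varphi:X\to[0,1]$ is invariant under $G(\Z_\ell)$ and under all $\diag(z,1)$ with $z\in\Zh^*$, then
\begin{equation}\label{eq:gap}
\Big\|\Hc_\ell\varphi-\int\varphi\Big\|_2\le2\ell^{-1/4}.
\end{equation}

\section{New results over prime fields}\label{sec:prime}
For $\theta\in\Q^*$, let $d_\theta=\diag(\theta,1)$, embedded at all places. Let $v_\ell$ be the $\ell$-adic valuation. We call a finite set $\Theta\subset\Q^*$ \emph{$L$-separated} if any two of its elements have different valuations at some prime $\ell\ge L$.

\begin{lemma}\label{lem:mix}
Let $f:X\to[0,1]$ be measurable and $G(\Zh)$-invariant. Let $\Theta$ be $L$-separated, of size $T\ge1$, and put $\Phi_\Theta(g)=\prod_{\theta\in\Theta}f(gd_\theta)$. Then
\[
\Big|\int\Phi_\Theta-\Big(\int f\Big)^T\Big|\le3(T-1)L^{-1/4}.
\]
\end{lemma}
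\begin{proof}
We use induction on $T$. The case $T=1$ is the invariance of $\nu$. For $T\ge2$, take a prime $\ell\ge L$ such that $v_\ell$ is not constant on $\Theta$. Multiplying $\Theta$ by a power of $\ell$ does not change the integral, so we may assume that $\max_\Theta v_\ell=0$. Let $\Phi_1$ be the product of the factors with $v_\ell(\theta)=0$, and let $\Phi_0$ be the product of the remaining factors.

Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in G(\Q_\ell)$. Since $d_\theta^{-1}n(x)d_\theta=n(x/\theta)$, the function $\Phi_0$ is invariant under $n(t/\ell)$ for $0\le t<\ell$. Also, $n(t/\ell)=\sigma h_{\ell,t}$, where $\sigma=\diag(1/\ell,1)\in G(\Q_\ell)$. Therefore
\[
\int\Phi_0\Phi_1=\int\Phi_0(g)\cdot\frac1\ell\sum_{t=0}^{\ell-1}\Phi_1(g\sigma h_{\ell,t})\,d\nu(g).
\]
The inner average differs from $\Hc_\ell\Phi_1(g\sigma)$ by at most $1/(\ell+1)$.

The function $\Phi_1$ is $G(\Z_\ell)$-invariant. It is also invariant under $\diag(z,1)$, $z\in\Zh^*$, because these matrices commute with every $d_\theta$. By \eqref{eq:gap} and the Cauchy--Schwarz inequality,
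\[
\Big|\int\Phi_0\Phi_1-\int\Phi_0\int\Phi_1\Big|\le2\ell^{-1/4}+\frac1{\ell+1}\le3L^{-1/4}.
\]
Now apply the induction hypothesis to $\Phi_0$ and $\Phi_1$, whose integrals lie in $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Theta$ be $L$-separated, of size $T\ge1$. Let $M$ be a positive integer such that $M\theta,M\theta^{-1}\in\Z$ for all $\theta\in\Theta$. Let $p\nmid M$ be prime, and let $N^2\le p/K$. Let $Z$ be the number of $\lambda\in\F_p$ such that, for every $\theta\in\Theta$, the congruence
\[
\theta a+\lambda b\equiv0\pmod p
\]
has an integer solution $(a,b)\ne(0,0)$ with $|a|,|b|\le N$. Then
\[
\frac Z{p+1}\le\Big(\frac{12}K\Big)^T+3TL^{-1/4}+O(M^4p^{-1/4}).
\]
\end{lemma}
\begin{proof}
Note that every $\theta\in\Theta$ is a $p$-adic unit and satisfies $|\theta^{\pm1}|\le M$. Let $f$ be the indicator function of $\{s\le3/K\}$, and let $\Phi=\Phi_\Theta$. By Theorem \ref{th:Siegel} and Lemma \ref{lem:mix},
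\begin{equation}\label{eq:int}
\int\Phi\le(12/K)^T+3TL^{-1/4}.
\end{equation}

\textbf{(1) Short vectors.} Let $\lambda\in\{0,\dots,p-1\}$ be counted by $Z$. Take $\theta\in\Theta$ and a solution $(a,b)$, and put $v=(b,\theta a)$. At the place $p$, the vector $vh_{p,\lambda}=(pb,\lambda b+\theta a)$ has norm at most $1/p$, and $d_\theta$ preserves this norm. At every other place, $h_{p,\lambda}$ is trivial and $vd_\theta=\theta(b,a)$. By the product formula, the product of the norms at these places is at most $N$. The determinant of $h_{p,\lambda}d_\theta$ has adelic absolute value $1/p$. Hence
\begin{equation}\label{eq:short}
s(h_{p,\lambda}d_\theta)\le(N/p)^2\,p\le1/K.
\end{equation}

\textbf{(2) A neighborhood of the identity.} Let $\Omega$ be the set of $k=(k_\infty,k_f)\in\mathrm{SL}_2(\R)\times\GL_2(\Zh)$ such that $k_f\equiv I\pmod M$ and all entries of $k_\infty-I$ have absolute value at most $1/(4M)$. The real factor has Haar measure of order $M^{-3}$, and the finite factor has index at most $M^4$. The map $\Omega\to X$ has fibers of bounded size, because $G(\Z)$ is discrete in $G(\R)$. By \eqref{eq:X}, the image $\overline\Omega$ satisfies $1/\nu(\overline\Omega)=O(M^7)$.

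For $k\in\Omega$, the finite part of $d_\theta^{-1}kd_\theta$ lies in $\GL_2(\Zh)$. Its real part has determinant 1 and entries within $1/4$ of those of $I$, so it increases norms by a factor of at most $3/2$. Thus $s(gkd_\theta)\le\frac94s(gd_\theta)$ for all $g$. By \eqref{eq:short}, $\Phi(h_{p,\lambda}k)=1$ for all $k\in\Omega$ and all $\lambda$ counted by $Z$.

\textbf{(3) The Hecke operator at $p$.} The function $\Phi$ is $G(\Z_p)$-invariant, and hence so is $\Hc_p\Phi$. Given $k\in\Omega$, let $k'\in\Omega$ be obtained by replacing its $p$-component by $I$. Then $k'$ commutes with every $h_{p,\lambda}$, so
\[
\Hc_p\Phi(k)=\Hc_p\Phi(k')\ge Z/(p+1).
\]
This holds on all of $\overline\Omega$. Applying \eqref{eq:gap} with $\ell=p$, we obtain
\[
\frac Z{p+1}\le\int\Phi+\frac{2p^{-1/4}}{\sqrt{\nu(\overline\Omega)}}.
\]
Together with \eqref{eq:int}, this proves the lemma.
\end{proof}

\begin{theorem}\label{th:prime}
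There is an absolute constant $C_2\ge1$ with the following property. Let $K=H^4$ with an integer $H\ge6$, and let $p$ be a prime with $\ln p\ge\exp(C_2K)$. Then there are sets $A,B\subseteq\F_p$ and positive integers $u,T$ such that
\begin{gather*}
\#A,\#B\le738\,u\sqrt p,\qquad\beta(A,B)\le(28/K)^T,\\
u^2\le2T,\qquad K^T\le p-1,\qquad1476\,u\le\sqrt{\ln p/\ln K}.
\end{gather*}
In particular, $(A,B)$ is a $K$-seed.
\end{theorem}
\begin{proof}
\textbf{(1) The classes.} Let $\|\cdot\|$ be the maximum norm on $\Z^4$. Let $P$ contain one vector from each pair $\pm c$ of primitive vectors of $\Z^4$ with $\|c\|\le H$. For $i\ge0$ put
\[
P_i=\{c\in P\,|\,2^{-i-1}H<\|c\|\le2^{-i}H\}.
\]
Then $\#P\le81K$ and $\sqrt{\#P_i}\le9H^24^{-i}$. Take $\Uc,\Tc,u,T$ from Lemma \ref{lem:share}. Since $u,T\le\exp(O(K))$, the conditions in the second displayed line of the theorem hold for large $C_2$.

\textbf{(2) The multipliers.} Put $L=(3TK^T)^4$. By Bertrand's postulate, there are distinct primes $\ell_c$, $c\in P$, between $L$ and $2^{\#P}L$.

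Distinct $c,c'\in P$ have a nonzero $2\times2$ minor of absolute value at most $2H^2<L$. So they are linearly independent modulo $\ell_c$. There are $\ell_c^3$ vectors $\xi$ modulo $\ell_c$ with $c\cdot\xi\equiv0$, and for each $c'\ne c$ exactly $\ell_c^2$ of them have $c'\cdot\xi\equiv0$. Since $\#P<\ell_c$, the Chinese remainder theorem gives $\xi\in\Z^4$ with $\|\xi\|\le\prod_c\ell_c$ such that the integers $\gamma(c)=c\cdot\xi$ satisfy
\[
\ell_c\mid\gamma(c')\iff c'=c.
\]
In particular, they are nonzero.

Regard $g_U=\prod_{c\in U}\gamma(c)$ as an integer. We have
\[
v_{\ell_c}(g_V/g_U)=\big(1_V(c)-1_U(c)\big)\,v_{\ell_c}(\gamma(c)).
\]
So the ratios $g_V/g_U$, $(U,V)\in\Tc$, form an $L$-separated set $\Theta$ of size $T$. Put $M=\prod_{c\in P}|\gamma(c)|$. Then $M\theta^{\pm1}\in\Z$ for all $\theta\in\Theta$, and $\ln M\le\exp(O(K))$. For large $C_2$ we have $p>HM$, and the last term in Lemma \ref{lem:count} is at most $K^{-T}$.

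\textbf{(3) The Dirichlet triple.} Put $N=\lfloor\sqrt p/H^2\rfloor$. Define, modulo $p$,
\[
A_0=B_0=\{-N,\dots,N\},\qquad\Gamma=\{k\gamma(c)\,|\,c\in P,\ 1\le k\le H/\|c\|\}.
\]
Since $p>HM$, we have $\Gamma\subseteq\F_p^*$.

As $(N+1)^2(H+1)^4>p$, the map $(a,b,c)\mapsto ya+zb-(c\cdot\xi)x$ takes the same value in $\F_p$ at two integer points of $[0,N]^2\times[0,H]^4$. Their difference is a nonzero solution of $ya+zb=(c\cdot\xi)x$ with $|a|,|b|\le N$ and $\|c\|\le H$. If $c=0$, then $(a,b)\ne(0,0)$. If $c\ne0$, we can change the sign of the solution so that $c\cdot\xi\in\Gamma$. So $(A_0,B_0,\Gamma)$ is a Dirichlet triple. Define $A,B$ by \eqref{eq:AB}.

\textbf{(4) The sizes.} A vector of $P_i$ occurs in $\Gamma$ with fewer than $2^{i+1}$ values of $k$. By Lemma \ref{lem:share}(ii),
\[
\#\Psi\le\sum_{i\ge0}2^{i+1}\cdot2^{2+i/2}\cdot9H^24^{-i}\,u=72H^2u\sum_{i\ge0}2^{-i/2}\le246H^2u.
\]
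Since $\#A_0\le3\sqrt p/H^2$, we get $\#A,\#B\le738\,u\sqrt p$.

\textbf{(5) The bad elements.} By Lemmas \ref{lem:sing} and \ref{lem:count}, and the choice of $L$,
\[
\beta(A,B)\le\frac{p+1}{p-1}\Big(\Big(\frac{12}K\Big)^T+2K^{-T}\Big)\le\Big(\frac{28}K\Big)^T.
\]
As $2\cdot738^2<2\cdot10^6$ and $28\le\sqrt K$, the conditions \eqref{eq:seed} follow.
\end{proof}

\section{New results over arbitrary fields}\label{sec:all}
\begin{theorem}\label{th:odd}
Let $q=p^m$ with $m$ odd, and let $K=H^4$ with an integer $H\ge6$. Then $\F_q$ has a $K$-seed in each of the following cases:
\begin{description}
\item[(i)] $p>K$ and $4p\ln K\le\ln q$;
\item[(ii)] $\ln p\ge\exp(C_2K)$.
\end{description}
\end{theorem}
\begin{proof}
Write $m=2n+1$. Let $Y$ be an $n$-dimensional $\F_p$-subspace of $\F_q$, and let $Y^+=Y\oplus\F_p\omega$ with $\omega\notin Y$. If $Y^+\cap\lambda Y\ne\{0\}$, then $\lambda$ is a ratio of nonzero elements of $Y^+$ and $Y$. The number of such $\lambda$ is at most
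\begin{equation}\label{eq:ratios}
\frac{(p^{n+1}-1)(p^n-1)}{p-1}\le\frac{q-1}{p-1}.
\end{equation}
For every other $\lambda\in\F_q^*$ we have $Y^+\oplus\lambda Y=\F_q$.

\textbf{(i)} We have $\beta(Y^+,Y)\le1/(p-1)\le1/K$, $\#Y^+\,\#Y=q$, and $\#Y^++\#Y\le2\sqrt{pq}$. So $(Y^+,Y)$ is a $K$-seed with $T=1$.

\textbf{(ii)} Take $A,B\subseteq\F_p$ from Theorem \ref{th:prime}. For a uniform $\kappa\in\F_p^*$ put
\[
\widetilde A=Y+\kappa\omega A,\qquad\widetilde B=Y+\omega B.
\]
By \eqref{eq:ratios}, all but a proportion $2/(p-1)$ of the $\lambda\in\F_q^*$ satisfy $Y^+\oplus\lambda Y=Y\oplus\lambda Y^+=\F_q$. For such $\lambda$, the space $Y+\lambda Y$ is the kernel of an $\F_p$-linear functional $\tau$, and $\tau(\omega)$, $\tau(\lambda\omega)$ are nonzero. Then $\widetilde A+\lambda\widetilde B=\F_q$ if and only if $A+\lambda'B=\F_p$, where $\lambda'=\tau(\lambda\omega)/(\kappa\tau(\omega))$.

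The element $\lambda'$ is uniform in $\F_p^*$. Hence, for some $\kappa$,
\[
\beta(\widetilde A,\widetilde B)\le\Big(\frac{28}K\Big)^T+\frac2{p-1}\le\Big(\frac{30}K\Big)^T\le K^{-T/2}.
\]
Also, $\#\widetilde A,\#\widetilde B\le738\,u\sqrt q$. So \eqref{eq:seed} holds.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:add}]
It suffices to find sets $A',B'$ of the stated order with $\beta(A',B')=0$. Then Theorem \ref{th:main} follows from Lemma \ref{lem:lines}, and Theorem \ref{th:add} follows with $S=A'\cup B'$.

\textbf{(i)} If $m$ is even, take $A=B=\F_{\sqrt q}$. Then $\beta(A,B)=1/(\sqrt q+1)$, and Lemma \ref{lem:amp} gives sets of size $O(\sqrt q)$.

Let $m$ be odd, and let $K$ be the largest fourth power with $\exp\exp(2C_2K)\le\ln q$. For large $q$ we have $K\ge6^4$ and $\ln K\ge\frac12\ln\ln\ln\ln q$. A $K$-seed exists
\begin{itemize}
\item by Theorem \ref{th:small}, if $p\le K$;
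\item by Theorem \ref{th:odd}(i), if $K<p<\exp\exp(C_2K)$;
\item by Theorem \ref{th:odd}(ii), if $p\ge\exp\exp(C_2K)$.
\end{itemize}
Now apply Lemma \ref{lem:seed}.

\textbf{(ii)} For prime $q$, use Theorem \ref{th:prime} with the largest fourth power $K$ such that $\exp(C_2K)\le\ln q$. For fixed $p$, use Theorem \ref{th:small} with the largest integer $K$ such that $\exp(C_1K^2)\le\ln q$; here $K\ge\max(p,4)$ once $q$ is large. In both cases $\ln K\ge\frac13\ln\ln\ln q$ for large $q$, and Lemma \ref{lem:seed} applies.
\end{proof}

\section{Conclusions and open problems}
The order $\sqrt{q\ln q}$, which has bounded $\ell_q(3,2)$ for general $q$ since \cite{Kov}, is not the true order along any infinite sequence of fields. In particular, no subfield is needed to improve it.

The saving grows slowly. In our construction the number $u$ is exponential in a power of $K$, and it has to stay below $\sqrt{\ln q}$. The bounds are therefore asymptotic, and they give no improvement for fields of practical size. We have not proved the bound $O(\sqrt q)$ for all $q$.

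\textbf{Open problems.}

$\bullet$ To decide whether $\ell_p(3,2)=O(\sqrt p)$ for primes $p$, or at least whether $\ell_p(3,2)=O(\sqrt p\,(\ln p)^c)$ for some $c<1/2$.

$\bullet$ To prove that $\ell_q(R+1,R)=o((q\ln q)^{1/R})$ for every fixed $R\ge3$ as $q$ runs through all prime powers.

$\bullet$ To obtain complete arcs of size $o(\sqrt{q\ln q})$. The sets constructed here lie on two lines, so their codes have minimum distance 3.

\end{document}
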